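# Approximating Directed Treewidth in Almost-Linear Time via Implicit Guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that, for a directed graph with $n$ vertices, $m$ arcs and directed treewidth $k$, computes a directed tree decomposition of width $O(k\log k\log\log k)$ in $(n+m)^{1+o(1)}$ time. The running time does not depend on $k$. Published algorithms either use a width that grows with $n$, or solve a cut problem on the whole graph at every node of the decomposition, which takes quadratic time.

We also give a near-linear time algorithm that trades width against the dependence on $k$. At one end of the trade-off, it finds width $O(k^2/\log k)$ in $k^{O(1)}(n+m)\,\mathrm{polylog}(n)$ time. This is a directed counterpart of the fully polynomial treewidth approximation of [Fomin–Lokshtanov–Pilipczuk–Saurabh–Wrochna SODA'17]. The algorithm builds the entire decomposition tree without knowing which vertices guard it, and identifies them only at the end.

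## 1 Introduction

Directed treewidth, introduced by Reed [Ree99] and by Johnson, Robertson, Seymour and Thomas [JRST01], measures how far a directed graph is from being acyclic. It underlies the directed grid theorem [KK15]. Decompositions of bounded width make Hamiltonian cycle, and disjoint paths for a fixed number of pairs, solvable in polynomial time [JRST01]. We study how fast such a decomposition can be found. Throughout, the input has $n$ vertices and $m$ arcs, $N=n+m$, and $k$ is the target width.

**Treewidth: Fast at Every Width.** For undirected graphs there are fast algorithms in every regime. For small $k$, a line of work [Ree92, Bod96, BDD+16, Kor21] gives constant-factor approximations in $2^{O(k)}n$ time. For moderate $k$, Fomin et al. [FLP+17] obtain width $O(k^2)$ in $O(k^7n\log n)$ time. For arbitrary $k$, Bernstein, Probst Gutenberg and Saranurak [BPS21] obtain width $O(k\log^3n)$ in $N^{1+o(1)}$ time.

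**Directed Treewidth and the Quadratic Barrier.** The original algorithm of [JRST01] finds width $3k+O(1)$ in $n^{O(k)}$ time. Kreutzer and Kwon [KK18] sketched a fixed-parameter algorithm with width $5k+10$. Campos, Lopes, Maia and Sau [CLMS22] obtained width $3k+O(1)$ in $2^{O(k\log k)}n^{O(1)}$ time. In polynomial time, Kintali, Kothari and Kumar [KKK15] obtained width $O(k\sqrt{\log n})$.

All of these algorithms compute a separator in the entire input at each node of the decomposition. Even for constant $k$, this costs $\Omega(nm)$ time in the worst case.

Single separators can now be found quickly. Lau, Tung and Wang [LTW24] gave fast flow-based algorithms for directed sparse cuts. Anand, Lee, Li and Saranurak [ALLS25] find directed balanced separators in $2^{O(k)}N$ time, and approximate them within $O(\sqrt{\log k})$ in polynomial time. Recursing on balanced separators, however, loses a factor of $\log n$ in the width.

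**Our Result.** We show that almost-linear time suffices for a width that depends only on $k$. When our algorithm does not return a decomposition, it returns a *$k$-linked set* (Section 2.3), the standard witness that the directed treewidth is at least $k$.

**Theorem 1.1.** *There is a randomized algorithm that, given a directed graph and $k\in\mathbb N$, runs in $N^{1+o(1)}$ time and with high probability returns either a directed tree decomposition of width $O(k\log k\log\log k)$ or a $k$-linked set.*

Trying $k=1,2,4,\dots$ gives the approximation stated in the abstract. The factor $\log\log k$ can be replaced by a more slowly growing function such as $\log^*k$, at the price of a larger $o(1)$ term.

**Fully Polynomial Near-Linear Time.** The hardest case of Theorem 1.1 is small $k$. There we prove a stronger statement.

**Theorem 1.2.** *There is a randomized algorithm that, given a directed graph and integers $1\le\alpha\le k$, runs in $2^{O(k/\alpha)}k^{O(1)}N\log^{12}n$ time and with high probability returns either a directed tree decomposition of width less than $80\alpha k$ or a $k$-linked set.*

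With $\alpha=\lceil k/\log k\rceil$, the width is $O(k^2/\log k)$ and the time is $k^{O(1)}N\log^{12}n$. With $\alpha=1$, the width is $O(k)$ and the time is single-exponential in $k$. Both algorithms are Monte Carlo. We have not optimized the constant $80$ or the exponent $12$.

**Techniques.** An undirected decomposition algorithm may forget everything outside the current piece and its neighborhood. A directed one may not, because the few vertices that *guard* a piece can lie far from it, in a large acyclic region shared by many pieces.

For large $k$, it is enough to forget the outside only a few times. For small $k$, we replace the outside of each piece by a low-rank matrix, using the linear representation of gammoids [Mas72, IP73] in the spirit of [CLL13, KW20]. This matrix gives the size of a smallest guard but not its vertices. Our main new step splits a guard that we cannot see. We find disjoint paths inside the piece that stand in for the guard vertices, and bisect those paths instead.

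## 2 Preliminaries

### 2.1 Basic Definitions

The input $D=(V,E)$ has no loops or parallel arcs. Antiparallel arcs are allowed. We assume $n\ge2$ and $k\le n$, and $\log x$ means $\max\{1,\log_2x\}$. "With high probability" means with probability $1-n^{-c}$ for any fixed $c$.

For $C\subseteq V$, let $N^+(C)$ and $N^-(C)$ be its out- and in-neighbors outside $C$. Let $\mathrm{vol}(C)$ be $|C|$ plus the number of arcs with an end in $C$. Disjoint sets have total volume $O(N)$. Disjoint paths are always vertex-disjoint.

A *split* of $C$ is a partition $(A,S,B)$ of $C$, with empty parts allowed, such that no arc goes from $B$ to $A$. A *bisection* is a partition into two parts of equal size.

### 2.2 Maximum Flow and the Cut-Matching Game

A maximum family of disjoint $P$–$Q$ paths, and a vertex set of the same size meeting all $P$–$Q$ paths, can be found in $N^{1+o(1)}$ time [CKL+22, BCP+23]. Augmenting paths find them in $O(|P|\cdot N)$ time.

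In the cut-matching game [KRV09] on $g$ vertices, a cut player repeatedly names a bisection, and a matching player answers with a perfect matching across it.

**Theorem 2.1** ([OSVV08]). *There are constants $c_1,c_2>0$ and a randomized cut player, using $g\,\mathrm{polylog}(g)$ time per round, with the following guarantee for all large even $g$. Against any matching player, with probability $\Omega(1)$, after at most $c_1\log^2g$ rounds every set $I$ of at most $g/2$ vertices is left by at least $c_2|I|\log g$ matching edges.*

We also use uniformly random bisections. The next estimate is proved in Appendix A.

**Lemma 2.2.** *Let $g=20\alpha k$, and let a $g$-element set be partitioned into $I_1,I_2$, each of size at least $g/5$. A uniformly random subset $J$ of size $g/2$ satisfies*
$$|J\cap I_1|+|I_2\setminus J|\ \ge\ g/2+2k+2 \tag{1}$$
*with probability at least $p_0:=2^{-13k/\alpha}/(g+1)^2$.*

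### 2.3 Key Concepts: Guards, Decompositions, and Linked Sets

**Guards.** An *excursion* from $C$ is a walk that starts and ends in $C$, has at least one internal vertex, and has no internal vertex in $C$. A *guard* of $C$ is a set $Z\subseteq V\setminus C$ that meets every excursion. Let $\gamma(C)$ be the minimum size of a guard. By Menger's theorem, $\gamma(C)$ is the maximum number of disjoint $N^+(C)$–$N^-(C)$ paths in $D-C$.

**Observation 2.3.** *Every strong component of $D-Z$ is guarded by $Z$. If $W$ guards $Y$ in $D$ and $Z$ guards $K\subseteq Y$ in $D[Y]$, then $W\cup Z$ guards $K$ in $D$.*

For the second claim, an excursion from $K$ either stays in $Y$ or contains an excursion from $Y$.

**Definition 2.4** ([JRST01]). A *directed tree decomposition* is a rooted tree whose nodes are vertex sets. The root is $V$. Each node $C$ is the disjoint union of its children and a nonempty *bag* $\beta(C)$. Each node $C$ has a designated guard $Z_C$, with $Z_V=\emptyset$. The *width* is
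$$\max_C\Big|\beta(C)\cup Z_C\cup\bigcup_{K\text{ child of }C}Z_K\Big|-1.$$
The directed treewidth is the minimum width.

**Linked Sets.** A set $Z$ is *$k$-linked* if, for every $S$ with $|S|\le k$, some strong component of $D-S$ contains more than half of $Z$. These components form a haven of order $k+1$, so the directed treewidth is at least $k$ [JRST01]. A set that is $k$-linked in an induced subgraph is $k$-linked in $D$.

**Lemma 2.5.** *If $Z$ is not $k$-linked, then $V$ has a split $(A_0,S_0,B_0)$ with $|S_0|\le k$ such that each of $A_0,B_0$ contains at most $\frac34|Z|$ vertices of $Z$.*

*Proof.* Choose $S_0$ of size at most $k$ so that no strong component of $D-S_0$ holds more than half of $Z$. Order these components topologically. Let $A_0$ be the longest prefix holding at most $\frac34|Z|$ vertices of $Z$, and let $B_0$ be the rest. If $B_0\neq\emptyset$, then $A_0$ holds more than $\frac14|Z|$ of them. ∎

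## 3 Technical Overview

### 3.1 The Classical Recursion

The algorithm of [JRST01] maintains a piece $C$ with a guard $Z$ of size at most $g$. It finds a small set that separates $Z$ in a balanced way, and puts the part of this set inside $C$ into the bag. Each remaining strong component then needs only a fraction of $Z$ in its guard.

The room saved can be spent on extra bag vertices, which we call *pivots*. Random pivots make the recursion shallow. The remaining cost is that the separator must be computed in all of $D$.

### 3.2 Large Width: Forgetting the Outside Rarely

At any piece $Y$ we may freeze its guard and continue inside $D[Y]$. This adds $g$ to the width of everything below. Suppose we do so each time the piece has shrunk by a factor of $n^{1/L}$. Then the width is $O(Lg)$, and each subgraph $D[Y]$ is used by only $n^{1/L}\,\mathrm{polylog}(n)$ nodes.

The cut-matching game allows $g=O(k\log k)$. If $k$ grows with $n$, then so does $L=\lceil\log\log k\rceil$, and the time is almost linear (Section 4). For constant $k$ the same trade-off gives only $N^{1+\varepsilon}$ time.

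### 3.3 Small Width: Implicit Guards

Give the arcs random weights in a finite field. The sums of walks outside $C$, from $N^+(C)$ to $N^-(C)$, form a matrix of rank $\gamma(C)$. We store a factorization of this matrix and pass it down the tree in time nearly proportional to $\mathrm{vol}(C)$ (Section 5).

The factorization is in an arbitrary basis, so it offers no guard vertices to bisect. It does define matroids on the arcs entering and leaving $C$. We look for $g$ disjoint paths through $C$ whose entering arcs are independent and whose leaving arcs are independent. If they do not exist, duality already gives a useful split of $C$. If they do, every balanced separator of the hidden guard is also balanced on the paths, and we bisect the paths (Section 6).

### 3.4 Recovering the Guards

Once the tree is fixed, the same computation gives the minimum *weight* of a guard at every node, for any small integer vertex weights. We isolate one minimum guard per node, and read off its vertices by perturbing the weights (Section 8).

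## 4 Decomposition via Explicit Flows

This section proves two statements with one algorithm. A *$d$-ranking* is a map $V\to\{1,\dots,d\}$ under which every strongly connected vertex set has a unique vertex of smallest value. This is the usual certificate of small cycle rank [Egg63].

**Lemma 4.1.** *There are randomized algorithms that, with high probability, either return a $k$-linked set or compute, respectively:*

1. *for a given integer $1\le L\le\lceil\log n\rceil$, a decomposition of width $O(Lk\log k)$, in $n^{1/L}N^{1+o(1)}$ time;*
2. *for a given integer $1\le\alpha\le k$, a $d$-ranking with $d=k^{O(1)}\log^2n$, in $2^{O(k/\alpha)}k^{O(1)}N\log^3n$ time.*

### 4.1 Shrinking a Known Guard

Let $|Z|=g$. A *shrinking cut* for $Z$ is a bisection $(P,Q)$ of $Z$ together with a set $X$ that meets all $P$–$Q$ paths and has $|X|\le g/2-k$.

**Lemma 4.2.** *Suppose $Z$ is not $k$-linked. A shrinking cut can be found with high probability using*

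1. *$O(\log^2g\log n)$ maximum flows, if $g=\Theta(k\log k)$ is a sufficiently large multiple of $4$; or*
2. *$O(p_0^{-1}\log n)$ maximum flows, if $g=20\alpha k$.*

*Proof.* Take $(A_0,S_0,B_0)$ from Lemma 2.5. By distributing $Z\cap S_0$, we partition $Z$ into $I_1\supseteq Z\cap B_0$ and $I_2\supseteq Z\cap A_0$, each of size at least $g/4$.

(1) Play the game of Theorem 2.1 on $Z$. For each bisection $(P,Q)$, compute maximum families of disjoint paths from $P$ to $Q$ and from $Q$ to $P$, as in the directed game of Louis [Lou10]. If either family has at most $g/2-k$ paths, we have a shrinking cut.

Otherwise, join the ends of each path by an arc, and complete each family to a perfect matching with fewer than $k$ fake arcs. Answer with the matching from $P$ to $Q$, ignoring directions.

The two matchings together form a permutation of $Z$. Every real path from $I_1$ to $I_2$ meets $S_0$, so at most $4k$ arcs of the permutation go from $I_1$ to $I_2$. Equally many go back. Hence the whole game places at most $8kc_1\log^2g$ edges between $I_1$ and $I_2$.

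This is less than $c_2(g/4)\log g$ once $g/\log g>32c_1k/c_2$. So with probability $\Omega(1)$ the game stops with a shrinking cut. Repeat $O(\log n)$ times.

(2) Try random bisections $P=J$, $Q=Z\setminus J$. The set $S_0\cup(J\cap I_2)\cup(I_1\setminus J)$ meets all $P$–$Q$ paths, since a path avoiding it would go from $B_0$ to $A_0$. When inequality (1) holds, this set has size at most $k+g-(g/2+2k+2)<g/2-k$. Now apply Lemma 2.2. ∎

### 4.2 The Recursion

**The Algorithm.** Let $\Lambda=n^{1/L}$. Each node $C$ has a *host* $Y\supseteq C$ and a *local guard* $Z$, which guards $C$ in $H=D[Y]$ and has size at most $g$. Each host has a guard $W_Y$ in $D$. The designated guard of $C$ is $W_Y\cup Z$, which is valid by Observation 2.3.

The root has $C=Y=V$ and $Z=W_Y=\emptyset$. A node is processed as follows.

1. If $|Y|\le g$, make $C$ a leaf with bag $C$ and stop.
2. Pad $Z$ with arbitrary vertices of $Y$ to a set $Z'$ of size $g$. Search for a shrinking cut $(P,Q,X)$ for $Z'$ in $H$. If none is found, return $Z'$ as a $k$-linked set.
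3. Draw $k$ pivots independently and uniformly from $C$, forming a set $\Pi$. Put $\beta(C)=C\cap(Z'\cup X\cup\Pi)$. The children are the strong components of $D[C\setminus\beta(C)]$.
4. A child $K$ gets local guard $X\cup\Pi\cup P$ if it is reachable from $P\setminus X$ in $H-X$. Otherwise it gets $X\cup\Pi\cup Q$.
5. If $|K|>|Y|/\Lambda$, then $K$ keeps host $Y$. Otherwise $K$ becomes its own host. In that case $W_K$ is the union of $W_Y$ and the local guard of $K$, and the local guard is reset to $\emptyset$.

**Correctness.** By Lemma 4.2, a set returned in Step 2 is $k$-linked with high probability.

The sets in Step 4 have size at most $g$. We check that they are guards. Since $Z$ guards $C$, the child $K$ is a strong component of $H-(Z'\cup X\cup\Pi)$. Let $K'$ be the strong component of $H-(X\cup\Pi)$ containing $K$.

If $K$ is reachable from $P\setminus X$ in $H-X$, then so is all of $K'$, and so $K'$ avoids $Q$. Thus $K$ is already a strong component of $H-(X\cup\Pi\cup P)$. Otherwise $K'$ avoids $P$, and $K$ is a strong component of $H-(X\cup\Pi\cup Q)$.

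A host nested $i$ levels deep has at most $n/\Lambda^i$ vertices and has $|W_Y|\le ig$. In particular, $i\le L$. The bag of $C$ and all guards counted at $C$ lie in $W_Y\cup Z'\cup X\cup\Pi$, or in $W_Y\cup Y$ if Step 1 applies. So the width is at most $(L+2)g$.

**Claim 4.3.** *With high probability, along every downward path of nodes with a common host, the size halves within every $O((g/k)\log n)$ steps.*

*Proof.* Fix a node $C_0$. Its descendants with the same host and more than $|C_0|/2$ vertices form a path $C_1,C_2,\dots$. Each is a strong component of $H-Z$ for some $Z$ with $|Z|\le g$. There are at most $(n+1)^{g+1}$ such sets.

Fix one of them, $K\subseteq C_0$, with $|K|>|C_0|/2$. While $K\subseteq C_i$, each pivot of $C_i$ hits $K$ with probability more than $1/2$. So $\Pr[C_j=K]\le2^{-kj}$. Take a union bound over $K$ and over the at most $n$ nodes. ∎

*Proof of Lemma 4.1.* By Claim 4.3, the nodes with host $Y$ span $O((g/k)\log n\log\Lambda)$ depths. At each depth there are fewer than $\Lambda$ of them, because they are disjoint. Hosts at the same nesting level are disjoint, and $(L+1)\log\Lambda=O(\log n)$. Hence the tree has depth $O((g/k)\log^2n)$, and Lemma 4.2 is called on graphs of total size $O(\Lambda(g/k)N\log^2n)$.

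For the first statement, use Lemma 4.2(1) with almost-linear maximum flow.

For the second, take $L=\lceil\log n\rceil$, so that $\Lambda\le2$, and use Lemma 4.2(2) with augmenting paths. Number the vertices within each bag. Give each vertex the value (depth of its bag, number in its bag), ordered lexicographically. Bags have at most $2g$ vertices, so $k^{O(1)}\log^2n$ values are used.

A strongly connected subset of a node either meets the bag or lies inside one child. Its smallest value is therefore attained exactly once, in the first bag that it meets. ∎

## 5 Summaries: Passing the Outside Down the Tree

Give each arc $uv$ a weight $x_{uv}$ in a field $\mathbb F$. Let $M$ be the $V\times V$ matrix with ones on the diagonal, $M[u,v]=-x_{uv}$ on arcs, and zeros elsewhere. Write $M[Y]$ for a principal submatrix. When the weights are indeterminates, $M[Y]^{-1}[p,q]$ is the power series that sums the weights of all $p$–$q$ walks inside $Y$.

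**Definition 5.1.** For $C\subseteq V$, let $G_C=M[V\setminus C]^{-1}[N^+(C),N^-(C)]$, and let $\rho$ be its rank. A *summary* of $C$ consists of vectors $u_p,v_q\in\mathbb F^\rho$, for $p\in N^+(C)$ and $q\in N^-(C)$, with $u_p\cdot v_q=G_C[p,q]$. We call $\rho$ its *dimension*.

Both families span $\mathbb F^\rho$. So the $u_p$ represent the row matroid of $G_C$, and the $v_q$ represent its column matroid. The goal of this section is the following lemma.

**Lemma 5.2.** *Suppose we are given a $d$-ranking, a summary of $C$ of dimension $\rho$, and $\beta\subseteq C$. Let $\tau=\rho+|\beta|$, and let $K_1,\dots,K_s$ be the strong components of $D[C\setminus\beta]$ with at least two vertices. Summaries of all $K_i$ can be computed in $O((d+\tau)^2\mathrm{vol}(C)+\tau^3s)$ field operations. This requires $M[Y]$ to be invertible for $O(n)$ sets $Y$, which depend only on $C$, $\beta$ and the ranking.*

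We first recall why ranks count paths.

**Lemma 5.3** ([Mas72, IP73]). *Let $P,Q\subseteq O\subseteq V$, and let $\lambda$ be the maximum number of disjoint $P$–$Q$ paths in $D[O]$. If $M[O]$ is invertible, then $M[O]^{-1}[P,Q]$ has rank at most $\lambda$. Equality holds unless a fixed nonzero polynomial of degree at most $n$ vanishes at the weights.*

*Proof.* For $P'\subseteq P$ and $Q'\subseteq Q$ of equal size, Jacobi's identity gives
$$\det M[O]^{-1}[P',Q']=\pm\det M[O\setminus Q',O\setminus P']\,/\det M[O].$$
The terms of the numerator correspond to bijections $O\setminus Q'\to O\setminus P'$ that send each vertex to itself or to an out-neighbor. Different bijections give different monomials. Such a bijection exists exactly when $|P'|$ disjoint paths join $P'$ to $Q'$. ∎

We also need a linear solver.

**Lemma 5.4.** *Given a $d$-ranking and $R\subseteq V$, after $O(d^2\mathrm{vol}(R))$ field operations of preprocessing, a linear system in $M[R]$ or its transpose can be solved in $O(d\,\mathrm{vol}(R))$ operations. This requires at most $|R|$ principal submatrices, determined by $R$ and the ranking, to be invertible.*

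*Proof.* The matrix $M[R]$ is block triangular, so substitution reduces the task to the strong components $Y$ of $D[R]$. Let $z$ be the vertex of smallest value in $Y$, and let $Y'=Y\setminus\{z\}$. Precompute
$$c=M[Y']^{-1}M[Y',z],\qquad\sigma=1-M[z,Y']c=\det M[Y]/\det M[Y'].$$
To solve $M[Y]w=b$, compute $y=M[Y']^{-1}b_{Y'}$ recursively. Then set $w_z=(b_z-M[z,Y']y)/\sigma$ and $w_{Y'}=y-cw_z$.

The recursion has depth at most $d$, and each level costs $O(\mathrm{vol}(R))$. Preprocessing goes bottom-up and uses one solve per set $Y$. The transpose is handled in the same way. ∎

*Proof of Lemma 5.2.* Let $O=V\setminus C$. We replace $O$ by a small gadget and then count walks in the new graph.

**The Gadget.** The gadget $\hat O$ has a vertex $p^+$ for each $p\in N^+(C)$, a vertex $q^-$ for each $q\in N^-(C)$, and Steiner vertices $t_1,\dots,t_\rho$. It has arcs $p^+t_j$ of weight $u_p[j]$ and arcs $t_jq^-$ of weight $v_q[j]$. Arcs from $C$ to $p$ now end at $p^+$, and arcs from $q$ to $C$ now start at $q^-$. Call the new graph $\hat D$ and its matrix $\hat M$. Then $\hat M[\hat O]$ is invertible and $\hat M[\hat O]^{-1}[p^+,q^-]=G_C[p,q]$.

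Fix $K=K_i$ and let $Y=C\setminus K$. Put $G=M[O]^{-1}$ and $\Sigma=M[Y]-M[Y,O]\,G\,M[O,Y]$. Then
$$M[O\cup Y]^{-1}=\begin{pmatrix}G+G\,M[O,Y]\,\Sigma^{-1}M[Y,O]\,G&-G\,M[O,Y]\,\Sigma^{-1}\\-\Sigma^{-1}M[Y,O]\,G&\Sigma^{-1}\end{pmatrix}.$$
The matrix $\Sigma$ depends on $G$ only through $G_C$. So does every entry with row in $N^+(C)\cup Y$ and column in $N^-(C)\cup Y$. Hence $G_K$ is the same in $\hat D$ as in $D$. Also, $\hat M[\hat O\cup Y]$ is invertible whenever $M[V\setminus K]$ is. From now on we work in $\hat D$.

**Factoring the Walks.** Let $T=\beta\cup\{t_1,\dots,t_\rho\}$, and let $R$ be the set of all other vertices. Each $K_i$ is a strong component of $\hat D[R]$. The vertices $p^+$ and $q^-$ are singleton components, so the ranking extends to $R$.

For the moment, treat the weights of $\hat D$ as indeterminates. Define three matrices.

- $F[p,t]$ sums the walks from $p$ to $t\in T$ whose only vertex in $T$ is the last.
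- $F'[t,q]$ sums the walks from $t\in T$ to $q$ whose only vertex in $T$ is the first.
- $\Theta[t,t']=\sum_px_{tp}F[p,t']$ sums the nontrivial $t$–$t'$ walks with interior in $R$.

On $T$, both $F$ and $F'$ are the identity. On $R$, they equal $-\hat M[R]^{-1}\hat M[R,T]$ and $-\hat M[T,R]\hat M[R]^{-1}$.

A walk counted by $\Theta$ that meets $K$ leaves $K$ exactly once. So the walks that avoid $K$ sum to
$$\Theta_K=\Theta-\sum_{\text{arcs }yp:\ y\in K,\ p\notin K}x_{yp}\,F'[\cdot,y]\,F[p,\cdot].$$

Let $p\in N^+(K)$ and $q\in N^-(K)$. A $p$–$q$ walk that avoids $K$ must meet $T$, since otherwise $p$ would lie in the strong component $K$. Cut the walk at its first and last vertices in $T$. For the same reason, every walk counted by $F[p,\cdot]$ or $F'[\cdot,q]$ avoids $K$. Therefore
$$G_K[p,q]=F[p,\cdot]\,(\mathbf I-\Theta_K)^{-1}\,F'[\cdot,q].\tag{2}$$

This is an identity of rational functions. The matrix $\mathbf I-\Theta_K$ is the Schur complement of $\hat M[R\setminus K]$ in $\hat M[\hat O\cup Y]$, and $\det\hat M[R]=\det\hat M[K]\det\hat M[R\setminus K]$. So (2) holds for the actual weights whenever $M[C\setminus\beta]$ and $M[V\setminus K]$ are invertible.

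**Running Time.** Computing $F$ and $F'$ takes $2\tau$ solves with Lemma 5.4. Computing $\Theta$ takes $O(\tau^2\mathrm{vol}(C))$ operations. For each $K$, equation (2) then gives a factorization of $G_K$ with inner dimension $\tau$ in $O(\tau^2\mathrm{vol}(K)+\tau^3)$ operations.

It remains to reduce the inner dimension to the rank. Replace the left factor by a basis of its columns, and absorb the coefficients into the right factor. Then do the same with the rows of the right factor. This fits in the same bound. ∎

**Random Weights.** We take $\mathbb F$ to be a prime field of size $(2^kn)^{\Theta(1)}$, with a large enough constant, and choose the weights uniformly. A field operation costs $k^{O(1)}$ word operations.

Our algorithms use summaries only to compute further summaries and to evaluate ranks. Fix all other random choices, and consider the *ideal run*, in which every rank equals the path count of Lemma 5.3. This run does not depend on the weights. It involves $2^{O(k)}n^{O(1)}$ rank evaluations and invertibility requirements. Each can fail only if a nonzero polynomial of degree $n^{O(1)}$ vanishes; note that $\det M[Y]$ has constant term $1$.

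By the Schwartz–Zippel lemma, none fails with high probability. In that event the real run equals the ideal run, by induction on its steps. We therefore analyze the ideal run below.

## 6 Decomposition with Implicit Guards

From now on $g=20\alpha k$. This section builds the tree and the bags.

**Lemma 6.1.** *Given a $d$-ranking, in $2^{O(k/\alpha)}k^{O(1)}d^3N\log n$ time we can, with high probability, either find a $k$-linked set or compute a tree with bags as in Definition 2.4. The tree has depth at most $d+1$, and every node $C$ satisfies $|\beta(C)|\le g$ and $\gamma(C)\le g$.*

### 6.1 Two Matroids on the Boundary

Fix $C$. An *exit* is an arc leaving $C$, and an *entry* is an arc entering $C$.

- For a set $P$ of exits, let $r^+(P)$ be the maximum number of disjoint paths in $D-C$ from the heads of $P$ to $N^-(C)$.
- For a set $Q$ of entries, let $r^-(Q)$ be the maximum number of disjoint paths in $D-C$ from $N^+(C)$ to the tails of $Q$.

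These are matroids of rank $\gamma(C)$, and a summary of $C$ represents them. For $A,B\subseteq C$, let $r^+(B)$ be the rank of the exits from $B$, and $r^-(A)$ the rank of the entries into $A$.

**Lemma 6.2.** *Let $(A,S,B)$ be a split of $C$, and let $S\subseteq\beta\subseteq C$. Every strong component $K$ of $D[C\setminus\beta]$ has $\gamma(K)\le|\beta|+\max\{r^+(B),r^-(A)\}$.*

*Proof.* The set $K$ lies in $A$ or in $B$. Suppose $K\subseteq B$. An excursion from $K$ that avoids $\beta$ must leave $C$, and it first does so from $B$. So it contains a path in $D-C$ from the head of an exit from $B$ to $N^-(C)$. By Menger's theorem, some $r^+(B)$ vertices outside $C$ meet all such paths. The case $K\subseteq A$ is symmetric, using the last entry into $C$. ∎

For any matroids $r^+,r^-$ on the exits and entries, a *linkage* is a family of disjoint paths in $D[C]$ with the following data. Each path has an entry into its first vertex and an exit from its last vertex. The chosen entries are independent, and so are the chosen exits. The *value* of a split $(A,S,B)$ is $r^-(A)+|S|+r^+(B)$.

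The next lemma is the classical independent linkage theorem [Fuj77]. Appendix A derives it, with the running time, from matroid intersection.

**Lemma 6.3.** *The maximum size of a linkage equals the minimum value of a split. If both matroids are given by vectors of dimension at most $g$, then both optima can be found in $g^{O(1)}\mathrm{vol}(C)$ field operations. The choices of the algorithm depend only on the ranks of polynomially many sets.*

### 6.2 Splitting a Hidden Guard

Call a split *good* if $r^+(B)+|S|\le g-1$ and $r^-(A)+|S|\le g-1$.

**Lemma 6.4.** *Suppose $\gamma(C)=g$, and some guard $Z$ of $C$ of size $g$ is not $k$-linked. Given a summary of $C$, but not $Z$, a good split can be found with high probability in $O(p_0^{-1}g^{O(1)}\mathrm{vol}(C)\log n)$ field operations.*

*Proof.* **The Algorithm.** Apply Lemma 6.3. If the optimum is at most $g-1$, the split returned is good. Otherwise we have a linkage $I$ of exactly $g$ paths. Repeat the following $O(p_0^{-1}\log n)$ times.

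1. Choose a uniformly random $J\subseteq I$ of size $g/2$.
2. Let $P$ be the exits of the paths in $J$, and $Q$ the entries of the paths in $I\setminus J$.
3. Apply Lemma 6.3 to the contracted matroids
$$r_P^+(\cdot)=r^+(\cdot\cup P)-g/2,\qquad r_Q^-(\cdot)=r^-(\cdot\cup Q)-g/2.$$
These are represented by taking the vectors modulo the spans of $P$ and $Q$.
4. If the split found has value at most $g/2-1$, return it.

A returned split is good, because $r^+(B)\le r_P^+(B)+g/2$ and $r^-(A)\le r_Q^-(A)+g/2$. We show that each trial succeeds with probability at least $p_0$.

**The Paths Stand In for the Guard.** Apply Lemma 2.5 to $Z$, and let $(A^*,S^*,B^*)$ be the restriction of $(A_0,S_0,B_0)$ to $C$. Put $s=|S^*|$ and $s'=|S_0\setminus C|$, so that $s+s'\le k$.

A path counted by $r^+(B^*)$ extends to an excursion from $C$, so it meets $Z$. If it avoids $S_0$, then it stays in $B_0$. The same argument applies to $A^*$. Thus
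$$r^+(B^*)\le|Z\cap B_0|+s',\qquad r^-(A^*)\le|Z\cap A_0|+s'.\tag{3}$$

Let $I_1$ be the paths of $I$ that end in $B^*$, and let $I_2=I\setminus I_1$. Every path in $I_2$ starts in $A^*$ or meets $S^*$, and at most $s$ paths meet $S^*$. Independence of the exits and of the entries now gives
$$|I_1|\le r^+(B^*)\le\tfrac34g+k,\qquad|I_2|\le r^-(A^*)+s\le\tfrac34g+k.$$
Both bounds are at most $\frac45g$. By Lemma 2.2, inequality (1) holds with probability at least $p_0$.

**A Successful Trial.** The set $P$ contains $|J\cap I_1|$ exits from $B^*$. The set $Q$ contains at least $|I_2\setminus J|-s$ entries into $A^*$. Therefore
$$r_P^+(B^*)\le r^+(B^*)-|J\cap I_1|,\qquad r_Q^-(A^*)\le r^-(A^*)-|I_2\setminus J|+s.$$
By (3) and (1), the value of $(A^*,S^*,B^*)$ in Step 3 is at most
$$g+2s'+2s-(g/2+2k+2)\le g/2-2.$$
So the minimum split passes Step 4. ∎

*Proof of Lemma 6.1.* Start with $V$, whose summary is empty. A singleton node is a leaf and is its own bag. At any other node $C$, read $\gamma(C)$ from the dimension of the summary.

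- If $\gamma(C)<g$, put $S=\emptyset$.
- If $\gamma(C)=g$, search for a good split $(A,S,B)$ by Lemma 6.4. If none is found, compute a minimum guard of $C$ by one flow in $D$, return it, and stop. By Lemma 6.4, this guard is $k$-linked with high probability.

Let $\beta(C)$ be $S$ together with a vertex of $C$ of smallest value in the ranking. Then $|\beta(C)|\le g$. The children are the strong components of $D[C\setminus\beta(C)]$, and Lemma 5.2 supplies their summaries.

Every child $K$ has $\gamma(K)\le g$. This follows from Observation 2.3 in the first case, and from Lemma 6.2 in the second.

Below the root, nodes are strongly connected, so the smallest value strictly increases from parent to child. Hence the depth is at most $d+1$. The nodes at one depth have total volume $O(N)$, which gives the running time. ∎

## 7 The Directed Treewidth Algorithms

The last ingredient, proved in Section 8, makes the guards explicit.

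**Lemma 7.1.** *Given a $d$-ranking and the tree of Lemma 6.1, a minimum guard $Z^*(C)$ for every node with $|C|\ge2$ can be found with high probability in $k^{O(1)}d^3N\log^6n$ total time.*

*Proof of Theorem 1.2.* Run Lemma 4.1(2), Lemma 6.1 and Lemma 7.1 in turn, stopping if a $k$-linked set is returned. Give each child $K$ of $C$ the guard $Z_K=Z^*(C)\cup\beta(C)$, which is valid by Observation 2.3.

The vertices counted at a node lie in its own bag and minimum guard, and in those of its parent. So the width is less than $4g=80\alpha k$. Since $d=k^{O(1)}\log^2n$, the time is $2^{O(k/\alpha)}k^{O(1)}N\log^{12}n$. ∎

*Proof of Theorem 1.1.* If $k\le\sqrt{\log n}$, use Theorem 1.2 with $\alpha=1$. The width is $O(k)$ and the time is $2^{O(\sqrt{\log n})}N$.

Otherwise, use Lemma 4.1(1) with $L=\lceil\log\log k\rceil$. The width is $O(k\log k\log\log k)$. Here $L=\Omega(\log\log\log n)$, so the time is $N^{1+o(1)}$. ∎

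## 8 Recovering the Guards: Proof of Lemma 7.1

### 8.1 Weighted Guard Values

**Lemma 8.1.** *For vertex weights $c:V\to\{1,\dots,\Delta\}$ with $\Delta\le n^{O(1)}$, the minimum weight of a guard of every node with $|C|\ge2$ can be computed with high probability in $k^{O(1)}d^3\Delta^4N$ total time.*

*Proof.* Replace each vertex $v$ by $c(v)$ copies. Replace each arc $uv$ by all arcs from copies of $u$ to copies of $v$. Let $\tilde C$ be the set of copies of $C$.

The copies of a guard of $C$ form a guard of $\tilde C$. Conversely, given a guard of $\tilde C$, the vertices all of whose copies it contains form a guard of $C$. So $\gamma(\tilde C)$ is the required minimum, and it is at most $g\Delta$.

The new graph has size at most $\Delta^2N$. Ordering copies first by the value of the original and then by their index gives a $(d\Delta)$-ranking. After the copies of $\beta(C)$ are removed from $\tilde C$, the strong components with at least two vertices are exactly the sets $\tilde K$ for children $K$ with $|K|\ge2$.

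We can therefore apply Lemma 5.2 down the tree, with fresh random arc weights and $\tau\le2g\Delta$. The dimensions of the summaries are the answers. ∎

### 8.2 Isolating and Reading One Guard

A *trial* draws independent integers $\xi(v)$ with $\Pr[\xi(v)=j]=(1-\theta)\theta^j$ for $j\ge0$, where $\theta=1-\frac1{2g}$. For a node $C$, call a guard *optimal* if it has size $\gamma(C)$ and, subject to that, maximum total $\xi$. Let $\Omega_C$ be the union of the optimal guards.

**Claim 8.2.** *For each $C$, the optimal guard is unique with probability at least $1/2$.*

*Proof.* We adapt Ta-Shma's proof [TaS15] of the isolation lemma [MVV87]. For each vector $\xi$, fix an optimal guard $Z(\xi)$, and let $\xi'=\xi+\mathbf 1_{Z(\xi)}$. All minimum guards have the same size, so $Z(\xi)$ is the unique optimal guard under $\xi'$. Hence the map $\xi\mapsto\xi'$ is injective. It multiplies probabilities by $\theta^{\gamma(C)}\ge\theta^g\ge1/2$. ∎

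Choose an integer $\bar\xi=O(g\log n)$ so that $\max_v\xi(v)\le\bar\xi$ with probability at least $7/8$. Discard the trial if this fails. Put $\mu=(g+1)(\bar\xi+1)+1$. For a test set $U\subseteq V$, define
$$c_U(v)=(g+1)(\mu-\xi(v))-\mathbf 1_U(v).$$
These are positive integers of size $O(g^3\log n)$.

**Claim 8.3.** *The minimum $c_U$-weight of a guard of $C$ is smaller than the minimum $c_\emptyset$-weight exactly when $\Omega_C\cap U\ne\emptyset$.*

*Proof.* Write $\gamma=\gamma(C)\le g$. A guard of size $\gamma$ has weight at most $\gamma(g+1)\mu$. A larger guard has weight at least $(\gamma+1)(g+1)(\mu-\bar\xi-1)$, which is more by the choice of $\mu$.

Among guards of size $\gamma$, the set $U$ lowers the weight by at most $g$, while one unit of $\xi$ lowers it by $g+1$. So every $c_U$-minimizer is optimal. The minimum therefore drops exactly when some optimal guard meets $U$. ∎

*Proof of Lemma 7.1.* Give the vertices distinct names of $\lceil\log n\rceil$ bits. In each trial, also place every vertex independently into one of $g^2$ uniformly random buckets.

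For each bucket, bit position and bit value, let $U$ be the vertices of that bucket whose name has that value in that position. Run Lemma 8.1 on $c_\emptyset$ and on each $c_U$. By Claim 8.3, we learn for every node $C$ which test sets meet $\Omega_C$.

A bucket holds two or more vertices of $\Omega_C$ exactly when both tests at some position are positive. If no bucket does, the tests spell out the names of all vertices of $\Omega_C$. In that case we accept $\Omega_C$ if it has size $\gamma(C)$. An accepted set is a minimum guard, since it contains one and has the same size.

For a fixed node, the optimal guard is unique with probability at least $1/2$. Given this, its at most $g$ vertices fall in distinct buckets with probability at least $1/2$. So a trial succeeds for this node with probability at least $1/4-1/8$. After $O(\log n)$ trials, every node has succeeded with high probability.

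In total we make $O(g^2\log^2n)$ calls to Lemma 8.1, each with $\Delta=O(g^3\log n)$. This takes $k^{O(1)}d^3N\log^6n$ time. ∎

## A Omitted Proofs

*Proof of Lemma 2.2.* Let $b=|I_1|$ and $j=\lceil b/2\rceil+k+1$. Then $g/2-j=\lfloor(g-b)/2\rfloor-k-1$. Since $b$ and $g-b$ are at least $4k$, the event $|J\cap I_1|=j$ is possible. On this event, the left side of (1) equals $g/2+2j-b\ge g/2+2k+2$.

We use the standard bound $\binom ai\ge2^{a-4(i-a/2)^2/a}/(a+1)$, which follows from the entropy inequality $H(x)\ge4x(1-x)$. Both deviations from the middle are at most $k+\frac32\le\frac52k$. So the probability of the event is
$$\binom bj\binom{g-b}{g/2-j}\Big/\binom g{g/2}\ \ge\ \frac{2^{-25k^2\left(\frac1b+\frac1{g-b}\right)}}{(g+1)^2}\ \ge\ \frac{2^{-250k^2/g}}{(g+1)^2}\ \ge\ p_0.\qquad∎$$

*Proof of Lemma 6.3.* For any split, every path of a linkage starts in $A$, meets $S$, or ends in $B$. So the size of a linkage is at most the value of a split.

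For the converse, consider the ground set consisting of the entries, the exits, the arcs of $D[C]$, and a new loop at each vertex of $C$. Define two matroids on it.

- In $\mathcal M_1$, a set is independent if each vertex of $C$ is the tail of at most one element, and its entries are independent in $r^-$.
- In $\mathcal M_2$, a set is independent if each vertex of $C$ is the head of at most one element, and its exits are independent in $r^+$.

A common independent set partitions $C$ into cycles and paths, where a path may be a single vertex. A part with $j$ vertices accounts for at most $j$ elements, unless it is a path with both an entry and an exit, which accounts for $j+1$. So a common independent set of size $|C|+\lambda$ contains a linkage of size at least $\lambda$.

Run the augmenting-path algorithm for matroid intersection [Edm70, Law75], starting from the $|C|$ loops. It makes at most $g$ augmentations. Each exchange graph has $O(g\,\mathrm{vol}(C))$ arcs. It is determined by polynomially many ranks and is built by Gaussian elimination in $g^{O(1)}\mathrm{vol}(C)$ operations.

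The algorithm ends with a common independent set of size $|C|+\lambda$, and a partition $(E_1,E_2)$ of the ground set with $\mathrm{rk}_1(E_1)+\mathrm{rk}_2(E_2)=|C|+\lambda$. Let $T_1$ be the vertices of $C$ that are tails of elements of $E_1$. Let $T_2$ be those that are heads of elements of $E_2$. The loops show that $T_1\cup T_2=C$. Put
$$A=C\setminus T_2,\qquad S=T_1\cap T_2,\qquad B=C\setminus T_1.$$

Every element with tail in $B$ lies in $E_2$, and every element with head in $A$ lies in $E_1$. So no arc goes from $B$ to $A$, and
$$|C|+\lambda\ \ge\ |T_1|+r^-(A)+|T_2|+r^+(B)\ =\ |C|+r^-(A)+|S|+r^+(B).$$
Hence $(A,S,B)$ is a split of value at most $\lambda$, and both it and the linkage are optimal. ∎
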